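\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A $5\times5$ solution of the Cohen--Rothblum problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a symmetric $5\times5$ matrix with entries in $\{0,1,3,4,5\}$ whose
nonnegative rank is four over the reals and five over the rationals. The proof
uses one linear relation, the positions of four zeros, and two $3\times3$
determinants. No smaller example exists. The matrix has ordinary rank four,
and it answers two questions of Shitov.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a nonnegative matrix with entries in a field $\F\subseteq\R$. Its
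\emph{nonnegative rank over $\F$}, written $\rank_{\F+}M$, is the least number
of nonnegative rank-one matrices over $\F$ that sum to $M$. In 1993, Cohen and
Rothblum~\cite{CR} asked whether $\rank_{\Q+}M=\rank_{\R+}M$ for every
nonnegative rational matrix $M$.

\subsection*{Previous results}
The answer is no. This was shown in 2016, independently, by
Shitov~\cite{S-easy} and by Chistikov, Kiefer, Maru\v{s}i\'c, Shirmohammadi
and Worrell~\cite{CKMSW}.

Shitov's proof is the simplest earlier one that we know. His example is a
$21\times21$ integer matrix that is a sum of $19$ nonnegative rank-one
matrices over $\R$ but not over $\Q$. He proves a gadget theorem that
simulates unknown entries by extra rows and columns, and he applies it four
times. He then has to determine when a $5\times5$ matrix with four parameters
has rank three.

The example of Chistikov et al.\ is a $6\times11$ matrix with nonnegative rank
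five over $\R$ and six over $\Q$. Their proof treats four types of
factorizations, using nested polygons and constraint propagation. A third
proof comes from Shitov's universality theorem~\cite{S-univ}, which builds on
the gadget of~\cite{S-easy}.

With computer algebra, Shitov~\cite{S-field} also found a matrix $M$ over a
number field $\F$ of degree $16$ with $\rank M=\rank_{\R+}M=5<\rank_{\F+}M$.
In the concluding section of that paper he asks two questions.
\begin{enumerate}
\item[(Q1)] Can a matrix have nonnegative rank four over $\R$, but five over
the field generated by its entries?
\item[(Q2)] Can a rational matrix $M$ satisfy
$\rank M=\rank_{\R+}M<\rank_{\Q+}M$?
\end{enumerate}

\subsection*{What is new}

\begin{theorem}\label{main}
The matrix
\[
A=\begin{pmatrix}
1&0&1&1&1\\
0&1&1&1&1\\
1&1&5&0&3\\
1&1&0&5&3\\
1&1&3&3&4
\end{pmatrix}
\]
satisfies $\rank A=\rank_{\R+}A=4$ and $\rank_{\Q+}A=5$.
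\end{theorem}

Section~\ref{sec:proof} contains the whole proof. It needs no gadgets,
geometry, computer calculations or cited results. The theorem solves the
Cohen--Rothblum problem and answers (Q1) and (Q2) affirmatively; we know of no
earlier answer to either question. Section~\ref{sec:cons} recovers the exact
numerical statement of~\cite{S-easy} and shows that the size of $A$ is optimal.

The paper~\cite{S-easy} also reproves the known NP-hardness of nonnegative
rank. The appendix, which is independent of the rest, shows that the gadget
theorem is not needed for that result either.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Every row and every column $w$ of $A$ satisfies
\begin{equation}\label{rel}
w_3+w_4=w_1+w_2+w_5.
\end{equation}
Subtracting the first two rows from the third and from the fourth shows that
the leading $4\times4$ minor of $A$ equals
$\det\left(\begin{smallmatrix}3&-2\\-2&3\end{smallmatrix}\right)=5$. Hence
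$\rank A=4$. Since $A$ has five rows, both nonnegative ranks are $4$ or $5$.

\subsection*{Four rational terms do not suffice}
Suppose that $A$ is a sum of four terms $uv^{T}$, where $u$ and $v$ are
nonzero nonnegative vectors. Since $\rank A=4$, the four vectors $u$ form a
basis of the column space of $A$, and the four vectors $v$ form a basis of the
row space. So they all satisfy~\eqref{rel}. As they are nonzero and
nonnegative, every term has
\[
u_3+u_4>0\qquad\text{and}\qquad v_3+v_4>0.
\]
Also $u_3v_4=u_4v_3=0$, because $A_{34}=A_{43}=0$. If $u_3>0$, then $v_4=0$,
so $v_3>0$, so $u_4=0$. If $u_3=0$, then $u_4>0$, so $v_3=0$. Thus \emph{each
term vanishes either on row and column $4$, or on row and column $3$.}

Let $B$ be the sum of the terms of the first kind, and let $C=A-B$ be the sum
of the others. Then $B$ agrees with $A$ on row and column $3$, and $C$ agrees
with $A$ on row and column $4$. Both vanish wherever $A$ does. Put $x=B_{11}$
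and $y=B_{22}$. The principal submatrices of $B$ on $\{1,2,3\}$ and of $C$ on
$\{1,2,4\}$ are therefore
\[
\begin{pmatrix}x&0&1\\0&y&1\\1&1&5\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1-x&0&1\\0&1-y&1\\1&1&5\end{pmatrix}.
\]
Both contain the nonsingular submatrix
$\left(\begin{smallmatrix}0&1\\1&5\end{smallmatrix}\right)$. So each of $B$
and $C$ uses at least two of the four terms, and hence exactly two. It follows
that both $3\times3$ determinants vanish:
\[
5xy-(x+y)=0,\qquad 5xy-4(x+y)+3=0.
\]
Subtracting one equation from the other, we get
\begin{equation}\label{xy}
x+y=1,\qquad xy=\frac15,\qquad\text{that is,}\qquad
\{x,y\}=\Bigl\{\frac{5-\sqrt5}{10},\ \frac{5+\sqrt5}{10}\Bigr\}.
\end{equation}
So $B_{11}$ is irrational, and the terms cannot all be rational. Hence
$\rank_{\Q+}A=5$.

\subsection*{Four real terms suffice}
Take the positive numbers $x,y$ from~\eqref{xy}. Then
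\[
A=\frac{pp^{T}}{x}+\frac{qq^{T}}{y}+\frac{rr^{T}}{y}+\frac{ss^{T}}{x},
\qquad\text{where}\qquad
\begin{pmatrix}p&q&r&s\end{pmatrix}=
\begin{pmatrix}
x&0&y&0\\
0&y&0&x\\
1&1&0&0\\
0&0&1&1\\
y&x&x&y
\end{pmatrix}.
\]
Indeed, the leading $4\times4$ blocks of the two sides agree because $x+y=1$
and $1/x+1/y=5$. The vectors $p,q,r,s$ satisfy~\eqref{rel}, so the rows and
columns of both sides do too, and this determines the remaining entries.
Hence $\rank_{\R+}A=4$. \qed

\section{Consequences and credits}\label{sec:cons}

\begin{corollary}[the statement in~\cite{S-easy}]
Some $21\times21$ integer matrix is a sum of $19$ nonnegative rank-one
matrices, but not a sum of $19$ rational nonnegative rank-one matrices.
\end{corollary}

\begin{proof}
In a nonnegative decomposition of a block-diagonal matrix, a rank-one term
that met two diagonal blocks would have a positive entry outside the blocks.
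So nonnegative rank is additive over the blocks. The $21\times21$ matrix
$A\oplus I_{15}\oplus(0)$ therefore has nonnegative rank $19$ over $\R$ and
$20$ over $\Q$.
\end{proof}

\begin{corollary}
Among rational matrices whose real and rational nonnegative ranks differ, $A$
has the fewest rows, the fewest columns, and the least real nonnegative rank.
\end{corollary}

\begin{proof}
The two nonnegative ranks of a rational matrix coincide whenever the real one
is at most three. This is due to Cohen and Rothblum~\cite{CR} for rank at most
two, and to Kubjas, Robeva and Sturmfels~\cite[Corollary~4.6]{KRS} in general.
So every example $M$ has $\rank_{\R+}M\geq4$ and $\rank_{\Q+}M\geq5$. The
second inequality forces at least five rows and at least five columns.
\end{proof}

\subsection*{Where the matrix comes from}
The leading $4\times4$ block of $A$ is a completely positive matrix whose
graph is a $4$-cycle. Such a matrix is known to have only one or two minimal
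factorizations $WW^{T}$ with $W\geq0$; see~\cite{SM}. Here they involve
$\sqrt5$. The block also has rational decompositions into four nonsymmetric
terms, for instance into its rows. The fifth row and column are added only to
impose~\eqref{rel}, which excludes these.

The idea of enlarging a matrix to exclude unwanted factorizations appears
in~\cite{CKMSW}, where the new columns approximate an irrational factor.
Sorting the terms by their zero patterns is used in both~\cite{CKMSW}
and~\cite{S-easy}, and~\cite{S-easy} also obtains its quadratic irrationality
from a rank condition. It is standard that the factors lie in the column and
row spaces when the number of terms equals the rank; see, for
example,~\cite{Vav}.

\appendix
\section{NP-hardness without the gadget theorem}

The following result is due to Vavasis~\cite{Vav}. As Shitov~\cite{S-easy}
points out, it is implicit in work of Jiang and Ravikumar~\cite{JR}. The
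reduction below is the one in~\cite{S-easy}. Our only change is to verify it
directly.

\begin{proposition}
Computing the nonnegative rank of a $0/1$ matrix is NP-hard.
\end{proposition}

\begin{proof}
Let $G$ be a simple graph with vertex set $V$, and let $\theta$ be the least
number of cliques that cover $V$. Computing $\theta$ is NP-hard~\cite{Karp}.
Let $D$ be the set of ordered pairs of adjacent vertices. Index the rows and
columns of a $0/1$ matrix $N$ by $V$ together with new symbols $e_i$, for
$e\in D$ and $i\in\Z/4\Z$. Put ones on the diagonal and, for all
$e=(a,b)\in D$ and all $i$, in the positions
\[
(a,b),\qquad (e_0,b),\qquad (a,e_i),\qquad (e_i,e_{i+1}).
\]
All other entries are zero. We show that $N$ has nonnegative rank
$4|D|+\theta$.

If a term of a nonnegative decomposition is positive at two diagonal positions
$(j,j)$ and $(k,k)$, then $N_{jk}=N_{kj}=1$. This happens only when $j$ and
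$k$ are adjacent vertices. So each of the $4|D|$ positions $(e_i,e_i)$ needs a
term that meets the diagonal nowhere else. The diagonal supports of the
remaining terms are cliques that cover $V$. Hence there are at least
$4|D|+\theta$ terms.

Conversely, partition $V$ into $\theta$ cliques. It suffices to write each row
$a\in V$ as a nonnegative combination of the indicator vectors of these
cliques and the $4|D|$ rows $e_i$. Start with the indicator of the clique
containing $a$. For each $e=(a,b)\in D$, add rows $e_1$ and $e_3$ if $b$ lies
in that clique, and add rows $e_0$ and $e_2$ otherwise. The sum is row $a$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CKMSW}
D.~Chistikov, S.~Kiefer, I.~Maru\v{s}i\'c, M.~Shirmohammadi and J.~Worrell,
\emph{Nonnegative matrix factorization requires irrationality},
SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 285--307.

\bibitem{CR}
J.~E. Cohen and U.~G. Rothblum,
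\emph{Nonnegative ranks, decompositions, and factorizations of nonnegative
matrices}, Linear Algebra Appl. \textbf{190} (1993), 149--168.

\bibitem{JR}
T.~Jiang and B.~Ravikumar,
\emph{Minimal NFA problems are hard},
SIAM J. Comput. \textbf{22} (1993), 1117--1141.

\bibitem{Karp}
R.~M. Karp,
\emph{Reducibility among combinatorial problems},
in Complexity of Computer Computations, Plenum, 1972, 85--103.

\bibitem{KRS}
K.~Kubjas, E.~Robeva and B.~Sturmfels,
\emph{Fixed points of the EM algorithm and nonnegative rank boundaries},
Ann. Statist. \textbf{43} (2015), 422--461.

\bibitem{SM}
N.~Shaked-Monderer,
\emph{On the number of CP factorizations of a completely positive matrix},
arXiv:2009.12290.

\bibitem{S-field}
Y.~Shitov,
\emph{Nonnegative rank depends on the field},
arXiv:1505.01893 (revised version).

\bibitem{S-easy}
Y.~Shitov,
\emph{The nonnegative rank of a matrix: Hard problems, easy solutions},
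SIAM Rev. \textbf{59} (2017), 794--800; arXiv:1605.04000.

\bibitem{S-univ}
Y.~Shitov,
\emph{A universality theorem for nonnegative matrix factorizations},
arXiv:1606.09068.

\bibitem{Vav}
S.~A. Vavasis,
\emph{On the complexity of nonnegative matrix factorization},
SIAM J. Optim. \textbf{20} (2009), 1364--1377.

\end{thebibliography}

\end{document}
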